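\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Density Estimation Beyond the List-of-Points Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density estimation data structure stores $k$ distributions on a domain of size $n$ and, given samples from an unknown distribution $p$, finds a stored distribution close to $p$. With $n/s$ samples and polynomial space, every data structure in the list-of-points model needs query time $k^{1-O(1/\log s)}$. This bound has been proposed as the statistical/computational tradeoff of the problem. We show that it fails for general data structures, by achieving query time $k^{1-1/(\log s)^{o(1)}}$. For $n^{1.01}\le k\le n^{100}$, our data structure saves a factor of $2^{(\log k)^{1-o(1)}}$ in samples and in time simultaneously. It handles arbitrary stored distributions and arbitrary $p$, with approximation factor $3$. For large batches of queries, the same approach needs only $n^{\delta}$ samples and $k^{1-\Omega(\delta)}$ time per query, for every constant $\delta\in(0,1)$.
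\end{abstract}

\section{Introduction}

Choosing, from a known collection of models, one that explains observed data is a basic statistical task. In its discrete form, called \emph{density estimation} or \emph{hypothesis selection}, we know distributions $v_1,\dots,v_k$ on $[n]$ and receive samples from a distribution $p$. We must output $v_i$ with
\[
\|p-v_i\|_1\le C\cdot\OPT+\eps,\qquad\text{where }\OPT=\min_j\|p-v_j\|_1 .
\]
As in \cite{AAC23}, the problem is \emph{proper} if $p$ is one of the $v_j$, and \emph{improper} if $p$ is arbitrary.

It is classical that $O(\eps^{-2}\log k)$ samples suffice for $C=3$ \cite{Yat85,DL01}. No smaller factor is possible with a sample size independent of $n$, although $C=2$ is possible if the output may be any distribution \cite{BKM19,AACS26}. Recent algorithms attain these factors in time nearly linear in $k$ \cite{Zou26,KST26,AAC26}.

Aamand, Andoni, Chen, Indyk, Narayanan and Silwal \cite{AAC23} asked how far preprocessing can push the time below $k$ while the number of samples stays below $n$. Two results describe the state of the art.
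\begin{itemize}
\item In the proper case, $n/s$ samples and $\tilde O(n)+k^{1-\Omega(1/s)}$ time suffice for constant $\eps$ and at most polylogarithmic $s$ (\cite{AAC23}, as extended in \cite{AAC24}). The improper case and stronger bounds were left open.
\item Aamand et al.\ \cite{AAC24} proved that with $n/s$ samples and polynomial space, a \emph{list-of-points} data structure needs time $k^{1-O(1/\log s)}$. Such a data structure stores the $v_i$ in lists and answers a query by scanning some of the lists. The model covers locality-sensitive hashing and the previously known bounds. The hard instance is proper and consists of distributions uniform on random halves of $[n]$. For such distributions they also gave a matching algorithm.
\end{itemize}
These results suggest that any substantial saving in one resource excludes a substantial saving in the other. Extrapolated to all $s$, the lower bound would cap the simultaneous saving at $2^{O(\sqrt{\log k})}$. We ask whether this limit belongs to the problem or only to the model.

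\paragraph{Our results} The limit belongs to the model. Let $\eps$ be constant and $n^{1.01}\le k\le n^{100}$, which is the regime of \cite{AAC23}.
\begin{itemize}
\item We give a polynomial-space data structure that uses $O(n/s)$ samples and has query time
\[
k^{1-\gamma},\qquad \gamma=2^{-O(\sqrt{\log\log s})}=1/(\log s)^{o(1)},
\]
for all $s$ from a large constant up to $2^{(\log k)^{1-o(1)}}$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). For every large constant $s$ it is polynomially faster than any list-of-points data structure of polynomial size. At the top of the range it saves a factor $2^{(\log k)^{1-o(1)}}$ in both resources. It solves the \emph{improper} problem for arbitrary distributions with $C=3$, and also returns an unrestricted distribution with $C=2$.
\item If queries come in batches of sufficiently large polynomial size, then $n^\delta$ samples and $k^{1-\Omega(\delta)}$ amortized time suffice, with the same guarantees (Theorem~\ref{thm:batch}).
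\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Samples & Query time & Scope & Reference\\
\midrule
$n/s$ & $k^{1-\Omega(1/s)}$ & proper & \cite{AAC23}\\
$n/s$ & $k^{1-\Omega(1/\log s)}$ & proper, half-uniform & \cite{AAC24}\\
$n/s$ & at least $k^{1-O(1/\log s)}$ & list-of-points model & \cite{AAC24}\\
\midrule
$n/s$ & $k^{1-1/(\log s)^{o(1)}}$ & improper, $C=3$ & Corollary~\ref{cor:main}\\
$n^\delta$ & $k^{1-\Omega(\delta)}$ amortized & improper, $C=3$, batches & Theorem~\ref{thm:batch}\\
\bottomrule
\end{tabular}
\caption{Bounds with polynomial space and constant $\eps$. The ranges of $s$ are given in the text.}
\end{table}

\paragraph{Open questions} For a single query our simultaneous saving is almost polynomial, but we do not prove a polynomial one. The only obstacle is the exponent $\beta$ in Lemma~\ref{lem:forms}. A constant $\beta$ would give $n^{1-\Omega(1)}$ samples and $k^{1-\Omega(1)}$ time. Our method also gives no polynomial speedup with $n^{o(1)}$ samples, even for batches.

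\subsection{Preliminaries}

We assume $n\le k$ and $1/k\le\eps\le1$. We write $\log$ for the binary logarithm, $v(A)=\sum_{x\in A}v(x)$, and $\tilde O$ to hide powers of $\log k$. \emph{With high probability} means with probability $1-k^{-c}$ for a constant $c$ that we may choose freely. The distribution $p$ is fixed, and probabilities are over the preprocessing, the samples and the query algorithm. Arithmetic operations and random draws have unit cost. All table entries and addresses in Lemma~\ref{lem:forms} are $O(\log k)$-bit integers.

We use three standard facts.

\begin{theorem}[\cite{JL84}]\label{thm:jl}
Fix $k+1$ vectors in the Euclidean unit ball and $\tau\in(0,1)$. With high probability, a scaled Gaussian matrix with $O(\tau^{-2}\log k)$ rows preserves their norms and pairwise distances up to a factor $1\pm\tau$, and their inner products up to $\pm\tau$.
\end{theorem}

\begin{theorem}[\cite{HIM12}]\label{thm:lsh}
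Any $N$ points in $\R^e$ can be preprocessed in time $N^2\poly(e,\log N,1/\eps)$ so that a $(1+O(\eps))$-approximate Euclidean nearest neighbor of a query is found with probability $0.999$ in time $N^{1/(1+\eps)}\poly(e,\log N,1/\eps)$.
\end{theorem}

\begin{theorem}[see \cite{Cha02}]\label{thm:sim}
For unit vectors $a,b$ and a standard Gaussian vector $\zeta$, we have
$\E[\mathrm{sign}\ip{\zeta}{a}\cdot\mathrm{sign}\ip{\zeta}{b}]=\frac2\pi\arcsin\ip ab$.
\end{theorem}

\section{Motivating the algorithm}\label{sec:motivation}

This section is informal. Consider the hard instance of \cite{AAC24}, and let $z_i\in\{\pm1\}^n$ be $+1$ exactly on the support of $v_i$. A list holds the hypotheses whose support contains $\ell$ specified elements. It has about $k/2^\ell$ members. A query can use the list only if it has sampled all $\ell$ elements, so about $s^\ell$ lists are needed. Each factor of $s$ in space thus buys a factor of $2$ in time, which explains the exponent $1/\log s$.

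Averaging gets more out of the same space. A block of $s^2$ domain elements receives about $s$ samples. The average of $z_i$ over these samples is $1$ for the true hypothesis and about $s^{-1/2}$ for the others. Multiply the averages from $D$ blocks, and add these products with random signs over a group of $g=s^{D/2}$ hypotheses. The sum is small unless the group contains the true hypothesis. This is Valiant's method for finding outlying correlations \cite{Val15,KKK18}. Two things stand in its way here.

First, a group sum is a $D$-linear form in the samples, with $s^D>g$ terms. Evaluating it directly costs more than scanning the group. Valiant avoids this cost by handling many queries with one fast matrix multiplication, but we have only one query. Suppose that $N$ such forms, on blocks of length $d$, could be evaluated in time close to $N$ once $N\ge d^{\beta D}$. We could then take $g=k^{\Omega(1/\beta)}$. Beating the lists requires $\beta=o(\log d)$. The saving of Larsen and Williams for Boolean online matrix-vector multiplication \cite{LW17} corresponds to $\beta\approx\log d$. The data structure of Alman and Vassilevska Williams \cite{AV26} needs the possible query vectors in advance. We therefore prove the bound we need, $\beta=(\log d)^{o(1)}$, from scratch.

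Second, the method needs almost all wrong hypotheses to have polynomially small scores. This holds for the random instance. In general, correlations among the $v_i$, or the difference between $p$ and its closest hypothesis, can give every hypothesis a constant score. We deal with this by learning, at query time, an explicit distribution that accounts for those scores, and subtracting it from $p$.

\section{The algorithm and the intuition behind it}\label{sec:main}

The query algorithm maintains an explicit distribution $q$, the \emph{proxy}. Its goal is
\begin{equation}\label{eq:goal}
\|q-v_i\|_1\le\|p-v_i\|_1+O(\eps)\qquad\text{for all }i.
\end{equation}
Then $q$ is within $2\,\OPT+O(\eps)$ of $p$, and a nearest neighbor of $q$ is within $3\,\OPT+O(\eps)$. Since $q$ is explicit, ordinary nearest neighbor search finds one. The goal \eqref{eq:goal} comes from Bousquet, Kane and Moran \cite{BKM19}. We reach it by multiplicative weights, as is done for synthetic data in \cite{HR10} and for hypothesis selection in \cite{KST26}. The difficulty is to find a violated constraint without examining all $k$ of them.

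\paragraph{Tests} Let $\pi$ be the average of the uniform distribution and an initial empirical distribution of $p$. Let $\Theta$ consist of the numbers $\frac{\eps}{2n}(1+\eps)^j$, $j=0,1,\dots$, that are at most $4$. Given $q$, let $\theta(x)$ be the least element of $\Theta$ that is at least $q(x)+\eps\pi(x)$, and put
\[
A_i=\{x:v_i(x)\ge\theta(x)\},\qquad \Delta_i=p(A_i)-q(A_i).
\]
We will see that \eqref{eq:goal} holds once every $\Delta_i\le\eps$.

The sets $A_i$ change with $q$, as the tests do in multicalibration \cite{HKRR18}. Still, $\Delta_i$ can be estimated by an inner product with a vector known during preprocessing. Let $\eps'=\eps/(1+\eps)$. For a distribution $v$, and for a fresh empirical distribution $\hat p$, define vectors indexed by $(x,\vartheta)\in[n]\times\Theta$:
\[
a(v)_{x,\vartheta}=\sqrt{\eps'\vartheta}\cdot\one[v(x)\ge\vartheta],
\qquad
b_{x,\vartheta}=\frac{\hat p(x)-q(x)}{\sqrt{\eps'\vartheta}}\cdot\one[\vartheta=\theta(x)].
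\]
With $a_i=a(v_i)$ we have
\begin{equation}\label{eq:ip}
\ip{a_i}{b}=\hat p(A_i)-q(A_i).
\end{equation}

\paragraph{Two kinds of rounds} If many $|\Delta_i|$ exceed a tiny threshold $\rho$, random sampling finds such an index and we make a small update to $q$. Otherwise almost all scores are tiny. This is the situation that Section~\ref{sec:motivation} requires, so a \emph{filter} can find the few large scores.

The algorithm has parameters $r\ge2$, $\rho\le\eps/8$ and $g\ge1$, where $r$ and $1/\rho$ are at most $k^{O(1)}$. Put
\[
F=\lceil 8\eps^{-2}\ln(2000r)\rceil+1,\qquad
\Lambda=3000\sqrt{Fr}/\eps,\qquad
m=\lceil n/r+c_0\rho^{-2}\log k\rceil,
\]
where $c_0$ is a large constant.

\begin{definition}
A vector $b$ is \emph{quiet} if $\|b\|_2\le\Lambda$ and $|\ip{a_i}b|\le4\rho$ for all but at most $k/g^2$ indices $i$. A \emph{filter} is a randomized data structure that maps $b$ to a list of indices. For each fixed quiet $b$, the list must, with high probability, contain every $i$ with $\ip{a_i}b\ge\eps/2$.
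\end{definition}

The operation $\textsc{Update}(A,\tau)$ multiplies $q$ by $e^\tau$ on $A$ and renormalizes. To \emph{estimate within $\tau$}, we draw $O(\tau^{-2}\log k)$ fresh samples from each of $p$ and $q$. The estimate $\tilde\Delta_i$ is the difference between the fractions that fall in $A_i$. With high probability all $k$ estimates are within $\tau$ of the truth, and each one can be computed in time $O(\tau^{-2}\log k)$.

\begin{algorithm}[ht]
\caption{Preprocessing}\label{alg:pre}
\begin{algorithmic}[1]
\State Store $v_1,\dots,v_k$ and compute $a_1,\dots,a_k$.
\State Build $F$ independent filters on $a_1,\dots,a_k$ (Lemma~\ref{lem:filter}).
\State Build the nearest neighbor structure of Lemma~\ref{lem:ann}.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Query}\label{alg:query}
\begin{algorithmic}[1]
\State Form $\pi$ from $m$ samples of $p$, and set $q\gets\pi$.
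\Loop
\State Compute the thresholds $\theta(x)$.
\State Pick $\lceil c_0g^2\log k\rceil$ uniformly random indices and estimate their $\Delta_i$ within $\rho$.
\If{one of them has $|\tilde\Delta_i|\ge2\rho$}
\State $\textsc{Update}(A_i,\rho)$ if $\tilde\Delta_i>0$, and $\textsc{Update}([n]\setminus A_i,\rho)$ otherwise.
\Else
\State Form $\hat p$ from $m$ fresh samples, and pass $b$ to a filter not yet used by this query.
\State Estimate $\Delta_i$ within $\eps/4$ for all listed $i$.
\State If one has $\tilde\Delta_i\ge3\eps/4$, run $\textsc{Update}(A_i,\eps/2)$. Otherwise leave the loop.
\EndIf
\EndLoop
\State \Return $q$ and the hypothesis $\tilde v$ found for $q$ by the nearest neighbor structure.
\end{algorithmic}
\end{algorithm}

A query aborts if it needs more than $F$ filters or more than $F+2\rho^{-2}\ln(2000r)$ rounds.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $1\le s\le n$ and $\eta\in(0,1]$, and put
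\[
\gamma=\eta\cdot\min\Big\{\eps/c,\ 2^{-c\sqrt{\log\log(4s/\eps)}}\Big\}.
\]
For suitable $r,\rho,g$, Algorithm~\ref{alg:pre} takes time and space $(kn+k^{1+\eta})\cdot\poly(s/\eps,\log k)$. For every distribution $p$ on $[n]$, Algorithm~\ref{alg:query} uses
\[
n/s+\poly(s/\eps)\log k\ \text{ samples}\qquad\text{and}\qquad(n+k^{1-\gamma})\cdot\poly(s/\eps,\log k)\ \text{ time}.
\]
With probability at least $0.99$, its outputs satisfy $\|p-\tilde v\|_1\le3\,\OPT+\eps$ and $\|p-q\|_1\le2\,\OPT+\eps$.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\eps,\eta\in(0,1]$ and let $n^{1.01}\le k\le n^{100}$, with $k$ large. There is
\[
s^*=k^{2^{-O(\sqrt{\log\log k})}}=2^{(\log k)^{1-o(1)}}
\]
such that, for all $4\le s\le s^*$, the guarantees of Theorem~\ref{thm:main} hold with $O(n/s)$ samples, space $(kn+k^{1+\eta})k^{o(1)}$, and query time $k^{1-2^{-O(\sqrt{\log\log s})}}$. For $s=s^*$ the query time is at most $k/s^*$.
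\end{corollary}

In the instance of \cite{AAC24}, distinct hypotheses are at distance $1\pm o(1)$ with high probability. Taking $\eps=1/2$ therefore identifies the source of the samples, which is the task to which their lower bound applies.

\subsection{Auxiliary lemmas for the proxy}\label{sec:proxy}

The lemmas in this subsection are proved in Appendix~\ref{app:proxy}. The first says that the tests enforce \eqref{eq:goal}.

\begin{lemma}\label{lem:test}
If $\Delta_i\le\eps$, then $\|q-v_i\|_1\le\|p-v_i\|_1+8\eps$.
\end{lemma}

The second analyzes the loop with an arbitrary filter. Mixing $\pi$ into the thresholds keeps $\|b\|_2$ bounded in terms of $r$ and $\eps$ alone. As a result, heavy and light elements need no separate treatment.

\begin{lemma}\label{lem:loop}
With probability at least $0.997$, the loop ends without aborting and with $\Delta_i\le\eps$ for all $i$. It uses $O(Fn/r+\rho^{-4}\log r\log k)$ samples. If a filter call takes time at most $T_f$ and lists at most $L_f$ indices, the loop takes time
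\[
\tilde O\big(\rho^{-2}n+\rho^{-4}g^2+F\,(T_f+\eps^{-2}L_f)\big).
\]
\end{lemma}

The third turns the proxy into a hypothesis.

\begin{lemma}\label{lem:ann}
After preprocessing in time $(kn+k^{1+\eta})\poly(1/\eps,\log k)$, given an explicit distribution $q$, we can find $\tilde v\in\{v_1,\dots,v_k\}$ in time $(n+k^{1-\eta\eps/2})\poly(1/\eps,\log k)$. With probability at least $0.998$, it satisfies $\|q-\tilde v\|_1\le\min_i\|q-v_i\|_1+O(\eps)$.
\end{lemma}

\subsection{Auxiliary lemmas for the filter}\label{sec:filter}

The lemmas in this subsection are proved in Appendix~\ref{app:filter}. We first need to evaluate many multilinear forms at one Boolean point.

\begin{lemma}\label{lem:forms}
For every $d\ge4$ there is $\beta=\beta(d)$ with $1\le\beta\le2^{O(\sqrt{\log\log d})}$ such that the following holds. Let $N\le k$, $D\ge1$ and $d^{\beta D}\le k$. Consider $N$ forms
\[
G_\nu(u^1,\dots,u^D)=\sum_{j\in[d]^D}X_\nu(j)\,u^1_{j_1}\cdots u^D_{j_D}
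\]
with integer coefficients of magnitude $k^{O(1)}$. After deterministic preprocessing in time $O(Nd^{\beta D})$, all $N$ values at any $u^1,\dots,u^D\in\{0,1\}^d$ can be computed exactly in time $O((2^DN+d^{\beta D})\log k)$.
\end{lemma}

Here is the idea for $D=1$. We make the outputs the Fourier coefficients of a function on $\F_2^M$. Each value of that function is one table entry, addressed by a short sketch of $u$. Different entries use different sketches. From a sketch one can form an estimator of $u_j$ whose error moves each output into a small set $W_j$ of frequencies. The sets $W_j$ are too large to discard for all $j$ together. So we feed several estimators to the multilinear polynomial of the majority function. Because $u_j$ is a bit, each surviving error term is a product of many errors, and it lands in a much smaller set. Those frequencies can be left unused. The result is multilinear in sketches much shorter than $u$, and we recurse on the sketches.

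Tabulation by short addresses is the method of the Four Russians. Confining interference to a small set is in the spirit of coded caching \cite{MN14} and of \cite{AMS13,AV26}, and the sets $W_j$ are built from Nisan--Wigderson designs \cite{NW94}. Our table entries are signed sums over many hypotheses, and the answers appear through cancellation. The list-of-points model does not allow this.

Combining Lemma~\ref{lem:forms} with Valiant's grouping gives the filter.

\begin{lemma}\label{lem:filter}
Let $\sigma=\lceil2\Lambda/\eps\rceil$, $\rho=\sigma^{-3}/4$ and $\eta\in(0,1]$. There is an integer $g$ with
\[
\sigma^{-1}k^{\eta\,2^{-O(\sqrt{\log\log\sigma})}}\le g\le k^{1/12}
\]
and a filter with preprocessing time $(kn+k^{1+\eta})\poly(\sigma,\log k)$. Its query time and list size are at most $(n+k/\sqrt g)\poly(\sigma,\log k)$.
\end{lemma}

\paragraph{Combining the lemmas} Take $r$ to be a large polynomial in $s/\eps$, so that all the empirical distributions together use about $n/s$ samples. Then $\sigma$, $1/\rho$ and the number of rounds are polynomial in $s/\eps$. Lemmas~\ref{lem:loop} and~\ref{lem:filter} bound the cost of the loop, Lemma~\ref{lem:test} gives \eqref{eq:goal}, and Lemma~\ref{lem:ann} finds $\tilde v$. Appendix~\ref{app:main} has the details.

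\section{Polynomial savings for batches of queries}\label{sec:batch}

The loop is adaptive, but the matrices inside the filters are fixed. Many queries can therefore run side by side, with their filter calls answered by rectangular matrix multiplication. This replaces Lemma~\ref{lem:forms} and allows far fewer samples. The proof is in Appendix~\ref{app:batch}.

\begin{theorem}\label{thm:batch}
Fix $\eps,\delta\in(0,1)$ and let $n^{1.01}\le k\le n^{100}$. There is a constant $c_\delta$ such that, after polynomial preprocessing, any batch of at least $k^{c_\delta}$ query distributions can be processed with $O(n^\delta)$ samples per query and $k^{1-\Omega(\delta)}$ amortized time per query. Each answer satisfies the error bounds of Theorem~\ref{thm:main} with probability at least $0.99$.
\end{theorem}

\section{Conclusion}

The query time $k^{1-\Theta(1/\log s)}$, which is optimal for lists of points on half-uniform distributions, is not optimal for general data structures. Almost polynomial savings in samples and time can be had together, for arbitrary distributions and with approximation factor $3$. Our constants are very large, and we make no claim of practical efficiency. Since the problem reduces to matrix-vector products with fixed matrices, a lower bound for general data structures would also have to be a lower bound for those products.

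\appendix

\section{Proofs for Section~\ref{sec:proxy}}\label{app:proxy}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Since $\eps\pi(x)\ge\eps/(2n)$, we have $q\le\theta\le(1+\eps)(q+\eps\pi)$. Hence $\sum_x(\theta(x)-q(x))\le(1+\eps)^2-1\le3\eps$. On $A_i$ we have $v_i\ge q$, and outside $A_i$ we have $v_i<\theta$. Therefore
\[
\tfrac12\|v_i-q\|_1=\sum_x(v_i(x)-q(x))_+\le v_i(A_i)-q(A_i)+3\eps
=v_i(A_i)-p(A_i)+\Delta_i+3\eps .
\]
The right side is at most $\frac12\|v_i-p\|_1+4\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
\emph{The starting point.} Let $N_x$ count the occurrences of $x$ among the first $m$ samples. Then $\pi(x)\ge(N_x+1)/(2\max\{m,n\})$. For $p(x)>0$, the binomial distribution satisfies $\E[1/(N_x+1)]\le1/(m\,p(x))$. Thus
\[
\E\sum_x\frac{p(x)^2}{\pi(x)}\le\frac{2\max\{m,n\}}m\le2r .
\]
With probability at least $0.999$ the sum is at most $2000r$. Fix such a $\pi$. By Jensen's inequality, $\KL(p\|\pi)\le\ln(2000r)$.

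\emph{The number of rounds.} There are $k^{O(1)}$ rounds before an abort, so with high probability all estimates have their stated accuracy. Then each call $\textsc{Update}(A,\tau)$ has $p(A)-q(A)\ge\tau$. By Hoeffding's lemma, it decreases $\KL(p\|q)$ by
\[
\tau p(A)-\ln\E_{x\sim q}\,e^{\tau\one[x\in A]}\ge\tau\big(p(A)-q(A)\big)-\tau^2/8\ge\tau^2/2 .
\]
So there are at most $2\rho^{-2}\ln(2000r)$ updates with $\tau=\rho$ and at most $F-1$ with $\tau=\eps/2$. Every filter call except the last is followed by an update of the second kind. Hence the algorithm does not abort.

\emph{The vectors $b$ are quiet.} Suppose that in some round more than $k/g^2$ indices have $|\Delta_i|\ge3\rho$. With high probability one of them is picked, and then no filter is called in that round. Next, $\hat p$ is independent of the sets $A_i$. So \eqref{eq:ip} and Hoeffding's inequality give, with high probability,
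\begin{equation}\label{eq:close}
|\ip{a_i}b-\Delta_i|\le\rho\qquad\text{for all }i .
\end{equation}
At each filter call, then, all but $k/g^2$ indices have $|\ip{a_i}b|\le4\rho$.

For the norm, the inequalities $\theta\ge q$, $\theta\ge\eps\pi$ and $\eps'\ge\eps/2$ give
\[
\|b\|_2^2\le\sum_x\frac{\hat p(x)^2+q(x)^2}{\eps'\theta(x)}\le\frac2{\eps^2}\Big(1+\sum_x\frac{\hat p(x)^2}{\pi(x)}\Big).
\]
We have $\E\hat p(x)^2\le p(x)^2+p(x)/m$ and $\pi(x)\ge1/(2n)$. So the last sum has expectation at most $2000r+2n/m\le2002r$. By Markov's inequality, $\|b\|_2>\Lambda$ has probability at most $1/(1000F)$ in each call. Over all calls this is at most $0.001$.

\emph{Correctness.} Each $b$ is independent of the filter that receives it. So with high probability every filter called on a quiet vector meets its guarantee. Suppose $\Delta_i>\eps$ in the last round. By \eqref{eq:close}, $\ip{a_i}b\ge\eps/2$, so $i$ is listed. Its estimate exceeds $3\eps/4$, so the loop would have continued. The total failure probability is at most $0.003$.

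\emph{Cost.} The empirical distributions use at most $(F+1)m$ samples. There are $O(\rho^{-2}\log r)$ rounds. Apart from the filter and its list, a round uses $O(\rho^{-2}\log k)$ further samples and $\tilde O(n+g^2\rho^{-2})$ time. Each listed index costs $\tilde O(\eps^{-2})$ time.
\end{proof}

The next lemma is a rounded form of the usual unary embedding of $\ell_1$ into squared $\ell_2$.

\begin{lemma}\label{lem:embed}
For distributions $v,v'$, we have $\|a(v)\|_2\le1$ and
$\big|\,\|a(v)-a(v')\|_2^2-\|v-v'\|_1\big|\le4\eps$.
\end{lemma}

\begin{proof}
Since $\eps'\vartheta=\vartheta-\vartheta/(1+\eps)$, the sum $\sum_{\vartheta\in\Theta,\,\vartheta\le y}\eps'\vartheta$ telescopes. For $y\in[0,1]$ it lies between $(1-\eps)y-\eps/(2n)$ and $y$. Apply this with $y=\min\{v(x),v'(x)\}$ and sum over $x$. We get
\[
1-\tfrac12\|v-v'\|_1-2\eps\le\ip{a(v)}{a(v')}\le1-\tfrac12\|v-v'\|_1 .
\]
Both claims follow, using this also with $v=v'$.
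\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ann}]
The vectors $a_i$ have dimension $n|\Theta|=\tilde O(n/\eps)$. Project them with one matrix from Theorem~\ref{thm:jl}, with $\tau=\eps/2$. Split them into parts of size at most $\lceil k^\eta\rceil$, and apply Theorem~\ref{thm:lsh} to each of the $O(k^{1-\eta})$ parts.

Given $q$, project $a(q)$, query every part, and keep the closest answer in the projected space. Only the part containing the true nearest neighbor needs to succeed. The result is a $(1+O(\eps))$-approximate nearest neighbor of $a(q)$. All distances are at most $2$, so Lemma~\ref{lem:embed} gives the error bound. The time bound follows from $k^{1-\eta}k^{\eta/(1+\eps)}\le k^{1-\eta\eps/2}$.
\end{proof}

\section{Proofs for Section~\ref{sec:filter}}\label{app:filter}

For $T,\omega\in\F_2^M$, write $\chi_T(\omega)=(-1)^{\ip T\omega}$. Expectations over $\omega$ are uniform.

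\begin{definition}
A \emph{lookup scheme} of length $d$ with parameters $(M,H)$ consists of
\begin{itemize}
\item a set of frequencies $R\subseteq\F_2^M$,
\item an address map $\mathrm{ad}:\F_2^M\times\{0,1\}^d\to\{0,1\}^H$, and
\item functions $\varphi_{j,T}:\F_2^M\times\{0,1\}^H\to\mathbb Z$ for $j\in[d]$ and $T\in R$,
\end{itemize}
such that for all $u\in\{0,1\}^d$, $j\in[d]$ and $T,T'\in R$,
\begin{equation}\label{eq:scheme}
\E_\omega\big[\chi_{T'}(\omega)\,\varphi_{j,T}(\omega,\mathrm{ad}(\omega,u))\big]=u_j\cdot\one[T=T'] .
\end{equation}
Its \emph{waste} is $1-|R|/2^M$.
\end{definition}

Note that the address does not depend on $j$ or $T$. The trivial scheme has $M=0$, $H=d$, $\mathrm{ad}(\omega,u)=u$ and no waste. We will make both $M$ and $H$ close to $\log d$. The first step constructs the sets $W_j$.

\begin{lemma}\label{lem:steer}
Let $w,\kappa$ be positive integers and $\lambda=\kappa w$. For some $M_0=O(\kappa^2\lambda)$ there are vectors $\mu(j,\alpha)\in\F_2^{M_0}$ and sets $W_j\subseteq\F_2^{M_0}$, for $j\in[2^\lambda]$ and $\alpha\in\{0,1\}^w$, with two properties.
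\begin{enumerate}
\item Each $W_j$ has density at most $2^{-w/4}$.
\item For each $j$ and each $T\in\F_2^{M_0}$ there is $\alpha=\alpha(j,T)$ such that
$T+\mu(j,\alpha)+\mu(j',\alpha)\in W_j$ for all $j'\ne j$.
\end{enumerate}
They can be constructed in time $2^{O(M_0)}$.
\end{lemma}

\begin{proof}
Let $B=(100\kappa+1)^2$, which is odd. Let $\ell=wB$ and $Q=\lceil6\ell/\lambda\rceil=O(\kappa)$. The fraction of words in $[Q]^\ell$ that agree with a given word in at least $\lambda$ places is at most $\binom\ell\lambda Q^{-\lambda}\le(e/6)^\lambda<2^{-\lambda}$. So we can greedily choose $2^\lambda$ words, any two of which agree in fewer than $\lambda$ places. Their graphs are sets $J_j\subseteq[\ell]\times[Q]$ of size $\ell$, with $|J_j\cap J_{j'}|<\lambda$ for $j\ne j'$. Take $[\ell]\times[Q]$ as the set of coordinates, so that $M_0=\ell Q=O(\kappa^2\lambda)$.

Split each $J_j$ into $w$ blocks of size $B$. Let $\mu(j,\alpha)$ be the indicator of the union of the blocks of $J_j$ selected by $\alpha$. Call a block \emph{light} for a string if the string has fewer than $B/2+10\kappa$ ones in it. Let $W_j$ consist of the strings for which at least $0.9w$ blocks of $J_j$ are light.

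For a uniform string, the number of ones in a block takes each value with probability at most $1/\sqrt B$. So a block is light with probability at most $1/2+10\kappa/\sqrt B\le0.6$. The blocks of $J_j$ are independent. By Hoeffding's inequality, $W_j$ has density at most $e^{-0.18w}\le2^{-w/4}$.

Let $\alpha(j,T)$ select the blocks of $J_j$ in which $T$ has more ones than zeros. Then $T+\mu(j,\alpha)$ has fewer than $B/2$ ones in every block of $J_j$. The vector $\mu(j',\alpha)$ is supported on $J_{j'}$, so adding it changes fewer than $\lambda$ coordinates of $J_j$. At most $\lambda/(10\kappa)=w/10$ blocks then fail to be light.
\end{proof}

The second step reduces a long input to several short ones.

\begin{lemma}\label{lem:stage}
Let $w\ge16$ and $\kappa\ge1$ be integers, let $\lambda=\kappa w$ and $h=32\kappa-1$, and assume $\lambda+2\le2^w$. Given a scheme of length $2^{2w}$ with parameters $(M',H')$ and waste $\delta'$, there is a scheme of length $2^\lambda$ with
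\[
M=h\big(M'+O(\kappa^2\lambda)\big),\qquad H=hH',\qquad\text{waste at most }2^{-\lambda}+h\delta' .
\]
\end{lemma}

\begin{proof}
Take $\mu$, $W_j$ and $\alpha(j,T)$ from Lemma~\ref{lem:steer}. Put $t=16\kappa$, so that $h=2t-1$.

\emph{The frequencies.} Let $R_0$ consist of the tuples $T=(T_1,\dots,T_h)\in(\F_2^{M_0})^h$ such that, for every $j$, fewer than $t$ components lie in $W_j$. Since $wt/4=4\lambda$ and $h\le2\lambda$, a union bound shows that the complement of $R_0$ has density at most $2^\lambda\cdot2^h\cdot2^{-wt/4}\le2^{-\lambda}$.

\emph{The majority polynomial.} Let $\Maj$ be the multilinear polynomial that equals the majority function on $\{0,1\}^h$. It has integer coefficients. For $y\in\{0,1\}$ we claim that
\begin{equation}\label{eq:maj}
\Maj(y+x_1,\dots,y+x_h)=y+\sum_{I\subseteq[h],\ |I|\ge t}c_{y,I}\prod_{l\in I}x_l
\end{equation}
for some constants $c_{y,I}$. Indeed, the left side minus $y$ is multilinear in $x$. It vanishes at every point of $\{0,1-2y\}^h$ with fewer than $t$ nonzero coordinates. By induction on $|I|$, its coefficients with $|I|<t$ are zero.

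\emph{The estimators.} For $\alpha\in\{0,1\}^w$ and $\omega_l\in\F_2^{M_0}$, define the sketch
\[
S_\alpha(\omega_l,u)=\sum_{j'}u_{j'}\,\chi_{\mu(j',\alpha)}(\omega_l).
\]
Fix $j$ and $T\in R_0$, and let $\alpha_l=\alpha(j,T_l)$. For $\omega=(\omega_1,\dots,\omega_h)$, put
\[
E_l=\chi_{\mu(j,\alpha_l)}(\omega_l)\,S_{\alpha_l}(\omega_l,u),
\qquad
\psi_{j,T}(\omega,u)=\chi_T(\omega)\,\Maj(E_1,\dots,E_h).
\]
Then $E_l=u_j+x_l$, where $x_l=\sum_{j'\ne j}u_{j'}\chi_{\mu(j,\alpha_l)+\mu(j',\alpha_l)}(\omega_l)$. By Lemma~\ref{lem:steer}, every frequency $T'$ that occurs in $\chi_T\prod_{l\in I}x_l$ has $T'_l\in W_j$ for all $l\in I$. If $|I|\ge t$, this frequency is outside $R_0$. So \eqref{eq:maj} gives
\begin{equation}\label{eq:outer}
\E_\omega[\chi_{T'}(\omega)\,\psi_{j,T}(\omega,u)]=u_j\cdot\one[T=T']\qquad\text{for all }T'\in R_0 .
\end{equation}

\emph{The short inputs.} Each number $2^\lambda+S_\alpha(\omega_l,u)$ is a nonnegative integer with at most $\lambda+2$ bits. Let $y^l\in\{0,1\}^{2^{2w}}$ list these bits for all $\alpha$, padded with zeros. The string $y^l$ depends only on $\omega_l$ and $u$. For fixed $j,T,\omega$, the estimator $E_l$ is an affine function of $y^l$ with integer coefficients. Since $\Maj$ is multilinear, we can write, with the convention $y^l_0=1$,
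\[
\psi_{j,T}(\omega,u)=\sum_{e\in\{0,\dots,2^{2w}\}^h}C_{j,T,e}(\omega)\prod_{l=1}^hy^l_{e_l},
\]
where the integers $C_{j,T,e}(\omega)$ do not depend on $u$.

\emph{The new scheme.} Denote the given scheme by $(R',\mathrm{ad}',\varphi')$. Put $\varphi'_{0,U}(\omega',z)=\chi_U(\omega')$ for $U\in R'$. This function satisfies \eqref{eq:scheme} with the constant $1$ in place of $u_j$. The new scheme lives on $(\F_2^{M_0})^h\times(\F_2^{M'})^h$. It has $R=R_0\times(R')^h$ and
\begin{align*}
\mathrm{ad}((\omega,\omega'),u)&=\big(\mathrm{ad}'(\omega'_1,y^1),\dots,\mathrm{ad}'(\omega'_h,y^h)\big),\\
\varphi_{j,(T,U)}((\omega,\omega'),z)&=\sum_eC_{j,T,e}(\omega)\prod_{l=1}^h\varphi'_{e_l,U_l}(\omega'_l,z_l).
\end{align*}
To check \eqref{eq:scheme} at $(T',U')\in R$, first fix $\omega$, which fixes all $y^l$. Averaging against $\chi_{U'}(\omega')$ factors over $l$ and gives $\one[U=U']\,\psi_{j,T}(\omega,u)$. Now apply \eqref{eq:outer}. The parameters and the waste are as claimed.
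\end{proof}

\begin{lemma}\label{lem:scheme}
For every $d\ge4$ there is a scheme of length $d$ with waste at most $1/2$ and $2^{M+H}\le Z$, where $Z=d^{2^{O(\sqrt{\log\log d})}}$. All functions $\varphi_{j,T}$ can be tabulated modulo a given integer in $Z$ operations. For a given $u$, all $2^M$ addresses can be computed in $Z$ operations.
\end{lemma}

\begin{proof}
Let $L=\lceil\sqrt{\log\log d}\,\rceil$, $\kappa=2^{L+1}$, and $\lambda_i=40L\cdot2^{Li}$ for $0\le i\le L$. Start from the trivial scheme of length $2^{\lambda_0}$. For $i=1,\dots,L$, apply Lemma~\ref{lem:stage} with $w=\lambda_{i-1}/2$, so that $\lambda=\kappa w=\lambda_i$. The hypotheses hold because $w\ge20L$, which gives $\kappa\le2^{w/10}$ and hence $\kappa w+2\le2^w$.

Since $h<2^{L+6}$, the final scheme has
\[
H=h^L2^{\lambda_0}\le2^{L^2+46L},\qquad
M=\sum_{i=1}^Lh^{L-i+1}\,O(\kappa^2\lambda_i)\le2^{L^2+O(L)} .
\]
Its waste is at most $\sum_{i=1}^Lh^{L-i}2^{-\lambda_i}\le L\cdot2^{L^2+6L-40L\cdot2^L}\le1/2$.

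By the choice of $L$, we have $\log d\le2^{L^2}\le2^{2L}\log d$. So the length $2^{\lambda_L}$ is at least $d$, and we pad $u$ with zeros. Also $M+H+\lambda_L\le2^{O(L)}\log d$. The formulas in Lemma~\ref{lem:stage} are explicit, and every index set in them has size $2^{O(M+H+\lambda_L)}$. Evaluating them level by level gives the stated operation counts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Take the scheme of Lemma~\ref{lem:scheme}. Work modulo an odd integer $P=k^{O(1)}$ that exceeds twice the magnitude of every value of the forms. Then $2$ is invertible, and the values are determined by their residues.

Split the forms into tiles of $|R|^D$ forms, padding the last tile with zero forms. Index the forms of a tile by $T\in R^D$. For each tile, each $\omega\in(\F_2^M)^D$ and each $z\in(\{0,1\}^H)^D$, store
\[
\mathrm{Tab}[\omega,z]=\sum_{T\in R^D}\ \sum_{j\in[d]^D}X_T(j)\prod_{t=1}^D\varphi_{j_t,T_t}(\omega_t,z_t).
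\]
This takes time $N(dZ)^{O(D)}$, which is $O(Nd^{\beta D})$ for a suitable $\beta=2^{O(\sqrt{\log\log d})}$.

Given $u^1,\dots,u^D$, compute all their addresses once, in time $DZ$. For each tile, read
\[
f(\omega)=\mathrm{Tab}\big[\omega,\ (\mathrm{ad}(\omega_1,u^1),\dots,\mathrm{ad}(\omega_D,u^D))\big]
\]
for all $2^{MD}$ values of $\omega$. Applying \eqref{eq:scheme} in each of the $D$ factors gives
\[
\E_\omega[\chi_{T'}(\omega)f(\omega)]=G_{T'}(u^1,\dots,u^D)\qquad\text{for all }T'\in R^D .
\]
One fast Walsh--Hadamard transform therefore yields all values in the tile, in time $O(2^{MD}\log k)$. There are at most $N/|R|^D+1$ tiles, and $2^{MD}\le2^D|R|^D$. The time bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Note that $\sigma\ge60$. Put $d=\sigma^6$ and $Z_1=(2d)^{\beta(2d)}$. Let $D$ be the largest integer with $(2Z_1)^D\le k^{\eta/2}$, and let $g=\sigma^D$. The stated bounds on $g$ follow. If $D=0$, the filter lists all indices. So assume $D\ge1$.

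\emph{Normalization.} If $\|b\|_2>\Lambda$, return the empty list. Otherwise $b/\Lambda$ and the $a_i$ lie in the unit ball, by Lemma~\ref{lem:embed}. Project them by Theorem~\ref{thm:jl} with $\tau=\sigma^{-3}$, and condition on its success. Divide all vectors by $\sqrt2$. Extend them to unit vectors $a'_i$ and $b'$, using one new coordinate for the $a_i$ and another for $b$.

Let $b$ be quiet. Call $i$ \emph{small} if $|\ip{a_i}b|\le4\rho$, and \emph{large} if $\ip{a_i}b\ge\eps/2$. For small $i$ we have $|\ip{a'_i}{b'}|\le\sigma^{-3}$. For large $i$ we have $\ip{a'_i}{b'}\ge(\sigma^{-1}-\sigma^{-3})/2\ge1/(3\sigma)$.

Partition $[k]$ into $\lceil k/g\rceil$ groups of size at most $g$. Call a group \emph{clean} if all its indices are small. At most $k/g^2$ groups are not clean.

\emph{One trial.} During preprocessing, draw independent Gaussian vectors $\zeta_{t,l}$ for $t\in[D]$ and $l\in[d]$, and independent uniform signs $\xi_i$. For each index $i$ and group $\Gamma$, define
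\[
Y_{i,t}=\frac1d\sum_{l=1}^d\mathrm{sign}\ip{\zeta_{t,l}}{a'_i}\cdot\mathrm{sign}\ip{\zeta_{t,l}}{b'},
\qquad
V_\Gamma=\sum_{i\in\Gamma}\xi_i\prod_{t=1}^DY_{i,t}.
\]
Write each query sign as a difference of two bits. Then $d^DV_\Gamma$ is a $D$-linear form in $D$ Boolean vectors of length $2d$. Its coefficients are integers of magnitude at most $g$, known during preprocessing. We evaluate these forms for all groups by Lemma~\ref{lem:forms}.

Flag $\Gamma$ if $|V_\Gamma|\ge(10\sigma)^{-D}$. If at most $2k/g^2$ groups are flagged, the trial lists their members. Otherwise it lists nothing.

\emph{Large indices.} Each $Y_{i,t}$ has variance at most $1/d$, and its mean is given by Theorem~\ref{thm:sim}. For large $i$ the mean is at least $2/(3\pi\sigma)\ge1/(5\sigma)$, where $\pi=3.14\ldots$ here. By Chebyshev's inequality, $Y_{i,t}\ge1/(10\sigma)$ with probability at least $1/2$, independently over $t$. Given all other randomness, at least one of the two values of $\xi_i$ makes $|V_\Gamma|\ge|\prod_tY_{i,t}|$. So the group of $i$ is flagged with probability at least $2^{-D-1}$.

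\emph{Clean groups.} For small $i$ we have $\E Y_{i,t}^2\le2\sigma^{-6}$. The signs are independent, so a clean group has $\E V_\Gamma^2\le g(2\sigma^{-6})^D$. It is therefore flagged with probability at most $(200/\sigma^3)^D$. By Markov's inequality, more than $k/g^2$ clean groups are flagged with probability at most
\[
2g\,(200/\sigma^3)^D=2\,(200/\sigma^2)^D\le2^{-D-2}.
\]
So one trial lists a given large index with probability at least $2^{-D-2}$. We run $O(2^D\log k)$ independent trials and return the union of their lists. With high probability it contains every large index.

\emph{Cost.} The projection is computed once, in time $n\cdot\poly(\sigma,\log k)$. A trial takes time $(2^Dk/g+Z_1^D)\poly(\sigma,\log k)$ and lists at most $2k/g$ indices. Since $4^D\le\sqrt g$ and $(2Z_1)^D\le\sqrt k\le k/\sqrt g$, the query bounds follow. Preprocessing costs $kn\cdot\poly(\sigma,\log k)$ for the projection and $kZ_1^D\poly(\sigma,\log k)$ per trial.
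\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

It suffices to obtain additive error $O(\eps)$ and then divide $\eps$ by a constant.

Let $r=(c_1s/\eps)^4$, where the constant $c_1$ is large enough that the term $O(Fn/r)$ in Lemma~\ref{lem:loop} is at most $n/s$. Take $\sigma$, $\rho$, $g$ and the filters from Lemma~\ref{lem:filter}. Then $F$, $\Lambda$, $\sigma$ and $1/\rho$ are all $\poly(s/\eps)$. Lemma~\ref{lem:loop} gives the sample bound, and Lemmas~\ref{lem:ann} and~\ref{lem:filter} give the preprocessing bound.

By the same three lemmas, the query time is
\[
\big(n+g^2+k/\sqrt g+k^{1-\eta\eps/2}\big)\,\poly(s/\eps,\log k).
\]
Here $g^2\le k^{1/6}$. Also $\log\log\sigma=O(\log\log(4s/\eps))$, so $k/\sqrt g\le\sqrt\sigma\,k^{1-\gamma}$ when $c$ is large. This proves the time bound.

The proxy is independent of the nearest neighbor structure. So the events of Lemmas~\ref{lem:loop} and~\ref{lem:ann} both occur with probability at least $0.99$. Let $v^*$ attain $\OPT$. Lemma~\ref{lem:test} gives $\|q-v^*\|_1\le\OPT+8\eps$. Hence $\|p-q\|_1\le2\,\OPT+8\eps$, and
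\[
\|p-\tilde v\|_1\le\|p-q\|_1+\|q-v^*\|_1+O(\eps)\le3\,\OPT+O(\eps).
\]
This proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For fixed $\eps$ and $\eta$, there is a constant $c_2$ such that $\gamma\ge2^{-c_2\sqrt{\log\log s}}$ for all $4\le s\le n$. Decrease $\gamma$ to this value, taking $c_2$ large enough that $n\le k^{1-\gamma}$. Let $s^*=k^{2^{-2c_2\sqrt{\log\log k}}}$. For $s\le s^*$ and large $k$, every factor $\poly(s/\eps,\log k)$ is at most $k^{\gamma/2}$ and is also $k^{o(1)}$. The query time is thus $O(k^{1-\gamma/2})$, which is at most $k/s^*$. Finally $n\ge k^{0.01}$, so the additive term in the sample bound is $O(n/s)$.
\end{proof}

\section{Proofs for Section~\ref{sec:batch}}\label{app:batch}

We use the theorem of Lotti and Romani \cite{LR83}: for every $\tau>0$ there is a constant $c'$ such that an $N\times N$ matrix can be multiplied by an $N\times N^{c'}$ matrix in $O(N^{1+c'+\tau})$ arithmetic operations.

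\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Set $r=n^{1-\delta/2}$, $\rho=n^{-\delta/1000}$ and $g=\lfloor1/\rho\rfloor$. By Lemma~\ref{lem:loop}, a query uses $\tilde O(n^{\delta/2})=O(n^\delta)$ samples.

We replace the filter by a simpler one. Partition $[k]$ into $\lceil k/g\rceil$ groups of size at most $g$. In each of $O(\log k)$ trials, draw signs $\xi_i$ and store $a_\Gamma=\sum_{i\in\Gamma}\xi_ia_i$ for every group $\Gamma$. Flag $\Gamma$ if $|\ip{a_\Gamma}b|\ge\eps/2$ in some trial. List the members of the flagged groups, unless there are more than $k/g^2$ such groups.

Let $b$ be quiet. A group containing an index with $\ip{a_i}b\ge\eps/2$ is flagged in each trial with probability at least $1/2$. For a group in which all $|\ip{a_i}b|\le4\rho$, Hoeffding's inequality gives $|\ip{a_\Gamma}b|=O(\rho\sqrt{g\log k})<\eps/2$ with high probability. So with high probability at most $k/g^2$ groups are flagged, and they include all the required ones. This is a filter with $L_f\le k/g$.

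A filter call multiplies $b$ by a fixed matrix with $\tilde O(k/g)$ rows and $\tilde O(n)$ columns. Since $n\le k/g$, we may pad it to a square matrix of order $N=\tilde O(k/g)$. Advance every query until it stops or makes its next filter call. Then answer all these calls by matrix multiplication. This is done at most $F=O(\log k)$ times.

We have $g=\Omega(k^{\delta/10^5})$. Take $\tau=\delta/(2\cdot10^5)$ and $c_\delta=c'$. The amortized cost of a filter call is $O(N^{1+\tau})=k^{1-\Omega(\delta)}$. By Lemma~\ref{lem:loop}, and Lemma~\ref{lem:ann} with $\eta=1$, the remaining cost per query is $\tilde O(n^{1.002}+k/g+k^{1-\Omega(\eps)})=k^{1-\Omega(\delta)}$. The error analysis of Appendix~\ref{app:main} applies to each query unchanged.
\end{proof}

\end{document}
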